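\documentclass[12pt]{iopart}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand*{\be}{\begin{equation}}
\newcommand*{\ee}{\end{equation}}
\newcommand*{\eps}{\varepsilon}
\begin{document}
\title[Limits of nonlocality management]{Modulational stability and the limits of nonlocality management in coupled NLS systems with group-velocity mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two interacting continuous waves in a nonlocal Kerr medium are modulationally stable at all wave numbers. The mismatch of group velocities, the amplitudes and the signs of the coefficients are arbitrary. We then find when a pair that is unstable in a local medium can be stabilized by a choice of the response function. The answer consists of three explicit parameter regions, and only their boundaries are left open. For two defocusing or two focusing waves, the Fourier transform of the response must vanish at a resonant wave number. Exponential and Gaussian responses therefore never succeed, whereas rectangular and Fej\'er responses can. For a focusing--defocusing pair an exponential response can suffice. Stabilization is impossible without mismatch, and in more than one transverse dimension.
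\end{abstract}

\section{Introduction}
Modulational instability (MI) is the exponential growth of sidebands on a continuous wave. For a single nonlinear Schr\"odinger (NLS) equation it is decided by the relative sign of dispersion and nonlinearity. For two waves it also depends on cross-phase modulation \cite{Agr} and on the difference of the group velocities.

Much is known about local media. Kourakis and Shukla \cite{KS} gave criteria for equal group velocities and a graphical discussion of unequal ones. The integrable case was analysed in \cite{For,DLS} and recently by Adriazola and Biondini \cite{AB}. Two defocusing waves model counterflowing superfluids, which become unstable above a critical relative velocity \cite{Law,Ish,Abad}. Counterflow can also stabilize a mixture of a self-attractive and a self-repulsive condensate \cite{Rot}.

In a nonlocal medium the MI of a single focusing wave is weakened but never removed \cite{Kro,Wyl}. Doktorov and Molchan \cite{DM} extended the analysis to two waves. They listed the regimes for equal group velocities and generic amplitudes. For unequal velocities they gave three graphical examples in which nonlocality restores stability, and called the effect nonlocality management. Each example concerns one prescribed wave number. To our knowledge, neither a stability criterion covering all wave numbers nor the range of validity of such management has been found.

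This paper supplies both. We reduce the quartic dispersion relation to the position of the squared mismatch relative to the extrema of an auxiliary function, which is linear in the squared wave number and in the Fourier transform of the response. This gives a necessary and sufficient stability criterion (theorem~1) and the parameter regions in which management is possible (theorem~2). The three examples of \cite{DM} lie outside these regions and remain unstable to long waves for every response. Inside the regions nonlocality removes MI altogether, even when both waves are focusing.

\section{Model}
We study the system of \cite{DM},
\be\label{nls}
\fl \rmi(\partial_t+V_j\partial_x)u_j+\frac{d_j}{2}\partial_x^2u_j
+s_ju_j\,R*\left(|u_j|^2+\alpha|u_{3-j}|^2\right)=0,\qquad j=1,2.
\ee
Here $V_j$, $d_j\ne0$ and $s_j\neq0$ are real, $\alpha>0$, and $*$ is convolution in $x$. The response $R$ is real and even. Its Fourier transform $\hat R(\kappa)$ is normalized by $\hat R(0)=1$.

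We call $R$ \emph{admissible} if it is integrable and $|\hat R|\le1$. The local medium, $\hat R\equiv1$, also counts as admissible. Every nonnegative response is admissible. Examples are the exponential, rectangular and Fej\'er responses, with the respective transforms
\be\label{kern}
\frac1{1+\sigma^2\kappa^2},\qquad \frac{\sin\sigma\kappa}{\sigma\kappa},\qquad \max(0,1-\sigma|\kappa|).
\ee
The last one belongs to $R(x)=2\sigma\sin^2(x/2\sigma)/(\pi x^2)$.

For continuous waves of intensities $\rho_j>0$ we put
\[
\fl g_j=-s_jd_j\rho_j,\quad D_j=d_j^2/4,\quad \beta=\alpha\sqrt{|g_1g_2|},\quad
\eps=\mathrm{sgn}(g_1g_2),\quad v=V_2-V_1 .
\]
After a reflection of $x$ we may assume $v\ge0$. Wave $j$ is defocusing (D) if $g_j>0$ and focusing (F) if $g_j<0$. A pair is thus of type DD, FF or DF. For a DF pair we number the waves so that $g_1=g>0$ and $g_2=-h<0$.

\section{Modulational instability: general analysis}
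The continuous waves are $u_j=\sqrt{\rho_j}\exp[\rmi s_j(\rho_j+\alpha\rho_{3-j})t]$. Perturbations proportional to $\rme^{\rmi(\kappa x-\Omega t)}$ obey the dispersion relation (6) of \cite{DM}. With $\Omega=\kappa(V_1+c)$ it reads
\be\label{P}
P(c)=(c^2-a_1)\left[(c-v)^2-a_2\right]-\eps b^2=0,
\ee
where
\[
a_j=D_j\kappa^2+g_jr,\qquad b=\beta|r|,\qquad r=\hat R(\kappa).
\]
The pair is \emph{stable} if all four roots are real for every $\kappa>0$, and hence by continuity for $\kappa=0$. Otherwise some sideband grows exponentially. The roots are always real where $r=0$.

In the rest of this section $v>0$ and $b>0$. Define
\be\label{W}
\eqalign{W(\theta)=(\theta^{-2}+\eps)(a_1\theta^2+2\eps b\theta+\eps a_2),\\
H(\theta)=a_1\theta^4+\eps b\theta^3-b\theta-a_2,\qquad W'=2\eps\theta^{-3}H.}
\ee
Call a positive zero of $H$ \emph{rising} if $H'\ge0$ there. A local minimum of $\eps W$ on $\theta>0$ is a rising zero.

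By Descartes' rule, $H$ has at most two positive zeros, counted with multiplicity, unless $\eps=1$ and $a_1,a_2<0$. In that case it may have three, and only the middle one is rising because $H(0)>0>H(\infty)$. So there is at most one rising zero, which we denote by $\vartheta$. At $\vartheta$ we have $H'\ge0$ and $4H-\theta H'\le0$, that is,
\be\label{bound}
4a_1\vartheta^3+3\eps b\vartheta^2\ge b,\qquad \eps b\vartheta^3\le3b\vartheta+4a_2 .
\ee
Hence, locally uniformly in the parameters, $\vartheta$ is bounded away from $0$, and for $\eps=1$ also from $\infty$.

We introduce three conditions:
\begin{itemize}
\item[(L)] $\eps=1$ and $W(\theta)\ge v^2$ for all real $\theta\ne0$;
\item[(S)] $\eps=1$, $\vartheta$ exists, and $W(\vartheta)\le v^2\le\min\{\sup_{(0,\vartheta]}W,\ \sup_{[\vartheta,\infty)}W\}$;
\item[(N)] $\eps=-1$, $\vartheta$ exists, $\vartheta<1$, and $\inf_{(0,\vartheta]}W\le v^2\le W(\vartheta)$.
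\end{itemize}
The letters stand for Landau, supersonic and nested. Since $W(1)=0$ for $\eps=-1$, conditions (S) and (N) follow respectively from
\begin{itemize}
\item[(S$^\circ$)] $W(\tau_2)<v^2<\min\{W(\tau_1),W(\tau_3)\}$ for some $0<\tau_1<\tau_2<\tau_3$;
\item[(N$^\circ$)] $W(\tau_1)<v^2<W(\tau_2)$ for some $0<\tau_1<\tau_2<1$.
\end{itemize}

\begin{lemma}
For $\eps=1$, all roots of $P$ are real if and only if (L) or (S) holds. For $\eps=-1$, all roots are real and satisfy $c^2<a_1$ if and only if (N) holds. Under (S$^\circ$) or (N$^\circ$) the roots are simple.
\end{lemma}

\noindent\emph{Proof.} We have $\eps P=\det A$, where
\[
A(c)=\left(\begin{array}{cc}\eps(c^2-a_1)&-b\\-b&(c-v)^2-a_2\end{array}\right).
\]
Let $F(c,\theta)$ be the quadratic form of $A(c)$ on the vector $(\theta,1)$. If $1+\eps\theta^2>0$, it is strictly convex in $c$, and
\be\label{min}
\fl \min_cF(c,\theta)=\frac{\eps\theta^2\,[v^2-W(\theta)]}{1+\eps\theta^2},\qquad
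\mbox{attained at }c_\theta=\frac{v}{1+\eps\theta^2}.
\ee
The eigenvalues $\lambda_-<\lambda_+$ of $A$ have eigenvectors $(\theta_\mp,1)$ and we write $\theta_-$ for the one belonging to $\lambda_-$ and $\theta_+$ for the one belonging to $\lambda_+$. Then $\theta_-(c)>0>\theta_+(c)$, and both depend smoothly on $c$.

(i) \emph{Simple roots, $\eps=1$.} Suppose that $P$ has four simple real roots. Choose $c_1<c_2<c_3$ at which $P$ has the signs $-,+,-$. If $A(c_2)$ is negative definite, (\ref{min}) gives (L). Otherwise $A(c_2)$ is positive definite. Put $\tau=\theta_-(c_1)$ and $\tau'=\theta_-(c_3)$. Then $W>v^2$ at both points, and convexity gives $c_\tau<c_2<c_{\tau'}$. At an intermediate $\theta$ we have $c_\theta=c_2$, so $W(\theta)<v^2$. This is (S$^\circ$).

Conversely, assume (S$^\circ$). Then $F(c,\pm\tau_2)>0$ for all $c$, while $A$ is indefinite at $c_{\tau_1}$ and $c_{\tau_3}$. The negative directions of an indefinite form fill an arc of the projective line, and here this arc avoids $\pm\tau_2$. Therefore $\theta_-(c_{\tau_1})<\tau_2<\theta_-(c_{\tau_3})$. At an intermediate $c$ we have $\theta_-=\tau_2$, so $A$ is positive definite there. Thus $P$ changes sign four times.

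Next suppose that $W>v^2$ for all $\theta\neq0$. At a minimum point $c_0$ of $\lambda_+$ we have $\partial_cF(c_0,\theta_+)=0$, so $\lambda_+(c_0)<0$ by (\ref{min}). Each eigenvalue then vanishes on both sides of $c_0$, which gives four real roots. This is the classical argument for overdamped systems \cite{Duf}.

(ii) \emph{Simple roots, $\eps=-1$.} Suppose that there are four simple roots with $c^2<a_1$, and choose $c_1<c_2<c_3$ as before. Now $A(c_1)$ and $A(c_3)$ are positive definite and $A(c_2)$ is indefinite. For $\tau_1=\theta_-(c_2)$ the function $F(\cdot,\tau_1)$ has the signs $+,-,+$ at these points. Hence $\tau_1<1$, $W(\tau_1)<v^2$ and $c_{\tau_1}<c_3$. Since $c_\theta\to\infty$ as $\theta\uparrow1$, some $\tau_2\in(\tau_1,1)$ has $c_{\tau_2}=c_3$. Then $W(\tau_2)>v^2$, which is (N$^\circ$).

Conversely, assume (N$^\circ$) and put $c_2=c_{\tau_1}$. Then $F(c_2,\tau_1)<0$, while $F(c,\tau_2)>0$ for all $c$. It follows that $c_2^2<a_1$, and that the vertex $b/(a_1-c_2^2)$ of the parabola $F(c_2,\cdot)$ is less than $\tau_2$. The vertex therefore equals $\tau_2$ at two points $c_1<c_2<c_3$ of $(-\sqrt{a_1},\sqrt{a_1})$, and $A$ is positive definite at both. So $P$ has the signs $+,-,+,-,+$ at $-\sqrt{a_1},c_1,c_2,c_3,\sqrt{a_1}$.

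(iii) \emph{Multiple roots.} Conditions (L), (S) and (N) are closed under limits with $b,v>0$. For (L) this is clear. In the other cases, (\ref{bound}) gives a limiting rising zero, and $\vartheta=1$ is excluded in (N) by $W(1)=0$. If $a_2\ge0$ in the limit, then $\eps W(+0)=+\infty$ and the inequality on $(0,\vartheta]$ is automatic. If $a_2<0$, then $\eps W\to-\infty$ at $0$ uniformly along the sequence, and compactness applies. The end $\theta=\infty$ in (S) is treated in the same way, with $a_1$ in place of $a_2$.

For fixed $v>0$, the numbers $a_1,a_2,b$ are local coordinates on the monic quartics with root sum $2v$. So a $P$ with real roots is a limit of such polynomials with simple real roots. This proves necessity.

For sufficiency, (L) becomes strict when $v$ is decreased. Under (S) or (N), add $\eta>0$ to $a_1$ and $\eta\vartheta^4$ to $a_2$. This adds to $\eps W$ a constant and the function $\eta(\theta^2+\vartheta^4\theta^{-2})$, which has a strict minimum at $\vartheta$. The interval allowed for $v^2$ now has interior points and contains the old interval shifted by $O(\eta)$. Hence (S$^\circ$) or (N$^\circ$) holds for some $v_\eta\to v$, and we let $\eta\to0$. For $\eps=-1$ the limiting roots still satisfy $c^2<a_1$, because $P(\pm\sqrt{a_1})=b^2$. This completes the proof.

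\begin{lemma}
Along a connected family of quartics (\ref{P}) with real roots and $b,v>0$, each of (L), (S), (N) holds either everywhere or nowhere.
\end{lemma}

\noindent\emph{Proof.} For $\eps=1$ and $\theta>0$ we have $W(\theta)-W(-\theta)\ge8b$. So the closed conditions (L) and (S) exclude each other, and one of them always holds. For $\eps=-1$ no root has $c^2=a_1$, so the number of roots with $c^2<a_1$ is constant.

\section{Equal group velocities}
Let $\kappa_0\in(0,\infty]$ be the first zero of $\hat R$. On $[0,\kappa_0)$ the variable
\[
p=\kappa^2/\hat R(\kappa)
\]
is continuous, starts at $0$ and tends to $\infty$. Where $r>0$, the substitution $c\to\sqrt r\,c$ turns (\ref{P}) into the equation of the local medium with wave number $\sqrt p$ and mismatch $v/\sqrt r$.

For $v=0$ it follows that \emph{stability in any admissible medium implies stability in the local medium}. If $\hat R\geq0$, the two are equivalent. The local pair is stable exactly when
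\[
a_1+a_2\ge0,\qquad a_1a_2\ge\eps\beta^2,\qquad (a_1-a_2)^2+4\eps\beta^2\ge0
\]
for $a_j=g_j+pD_j$ and all $p\ge0$. An FF pair never satisfies this, and a DD pair does so precisely for $\alpha\le1$. For a DF pair the conditions are $\alpha\ge1$, $g\ge h$, $g+h\ge2\beta$, $D_1\ge D_2$ and
\[
hD_1-gD_2\le2\sqrt{D_1D_2(\beta^2-gh)}.
\]

\section{Unequal group velocities}
From now on $v>0$. Let $W_0$ and $H_0$ be the functions (\ref{W}) at $\kappa=0$, that is, for $a_j=g_j$ and $b=\beta$. Put
\be\label{star}
\eqalign{W_D(\theta)=(\theta^{-2}+\eps)(D_1\theta^2+\eps D_2),\\
\delta=\left|\frac{d_2}{d_1}\right|,\qquad\theta_*=\sqrt\delta,\qquad
\kappa_*=\frac{2v}{|d_1|+\eps|d_2|}.}
\ee
For $r>0$ we then have
\be\label{lin}
W=\kappa^2W_D+rW_0,\qquad H/r=H_0+pD_1(\theta^4-\theta_*^4).
\ee
The only positive critical point of $W_D$ is $\theta_*$. It is a minimum for $\eps=1$ and a maximum for $\eps=-1$, and $\kappa_*^2W_D(\theta_*)=v^2$. For $\eps=-1$ we shall need $\kappa_*$ only when $\delta<1$. Then $W_D$ is negative on $(0,\delta)$ and positive on $(\delta,1)$.

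Let $\theta_2$ be the rising zero of $H_0$. For a DD pair it always exists and is the global minimum point of $W_0$ on $\theta>0$. When it exists for the other types, $H_0$ has the positive zeros $\theta_1\le\theta_2\le\theta_3$ (FF) or $\theta_1\le\theta_2$ (DF).

\subsection{Analysis}
A \emph{band} will mean a maximal interval of $\kappa\ge0$ on which $\hat R\ne0$. For a stable pair, lemma~2 applies on each band.

\emph{Motion of the rising zero.} Suppose that (S) or (N) holds on the first band $[0,\kappa_0)$. Then the rising zero $\vartheta(p)$ exists for all $p\ge0$. It is continuous, by uniqueness and (\ref{bound}). It starts at $\theta_2$, and by (\ref{lin}) it tends to $\theta_*$ as $p\to\infty$. Every $\theta$ strictly between $\theta_2$ and $\theta_*$ thus equals $\vartheta(p)$ for some $p>0$, so $H_0(\theta)$ has the sign of $\theta_*-\theta$. But $H_0>0$ below $\theta_1$, and for an FF pair $H_0<0$ above $\theta_3$. Hence
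\be\label{trap}
\theta_1\le\theta_*\le\theta_3\quad\mbox{(FF)},\qquad \theta_1\le\theta_*\quad\mbox{(DF)}.
\ee
For a DF pair, $\vartheta<1$ also gives $\theta_*\le1$. If $\theta_*=1$, then $W_D\le0$, and (N) would give $v^2\le v^2/r\le W_0(\vartheta(p))\to W_0(1)=0$. So $\theta_*<1$.

\emph{DD and FF pairs.} Condition (L) is equivalent to $m(\kappa)\ge0$, where
\[
m(\kappa)=\min_{\xi_1^2+\xi_2^2=1}\left(a_1\xi_1^2+2b\xi_1\xi_2+a_2\xi_2^2-v^2\xi_1^2\xi_2^2\right).
\]
Indeed, the bracket equals $\xi_1^2\xi_2^2[W(\xi_1/\xi_2)-v^2]$. We take $m\ge0$ as the meaning of (L) at zeros of $\hat R$ too. The function $m$ is continuous and is positive for large $\kappa$. At a zero of $\hat R$ it has the sign of $\kappa-\kappa_*$.

Let the pair be stable. A band whose right end exceeds $\kappa_*$ is then of type (L). A band having a zero of $\hat R$ below $\kappa_*$ as an endpoint is of type (S). If $\hat R$ has no zero in $(0,\kappa_*]$, (L) therefore holds for all $\kappa$. Otherwise no band can contain $\kappa_*$, so $\hat R(\kappa_*)=0$. In that case (L) holds for $\kappa\ge\kappa_*$. All bands below $\kappa_*$ are of type (S), unless $[0,\kappa_*)$ is a single band of type (L).

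In the local medium $W=W_0+\kappa^2W_D$ increases with $\kappa$. So (L) holds for all $\kappa$ as soon as it holds at $\kappa=0$.

\emph{DF pairs.} Let the pair be stable. A real root has either $c^2<a_1$, or else $c^2>a_1$ and $(c-v)^2<a_2$. At $\kappa=0$ the second alternative is impossible, since $a_2<0$. So (N) holds on the first band, and
\be\label{basic}
\theta_1\le\theta_*<1,\qquad\theta_2<1 .
\ee
If $\kappa_0<\infty$, the limiting root $v+\sqrt{D_2}\,\kappa_0$ cannot exceed $\sqrt{D_1}\,\kappa_0$, which means $\kappa_0\ge\kappa_*$. Every later band thus has its right end beyond $\kappa_*$. Near that end the interval $(c-v)^2\le a_2$ lies inside $c^2<a_1$, which again excludes the second alternative. Hence (N) holds on every band.

Now assume (\ref{basic}) and $r>0$. The set $J=\{\theta>0:H\le0\}$ is an interval, and by (\ref{lin}) it contains $\theta_1$ but not $1$. Its right end is $\vartheta$. The function $W$ increases on $J$ and decreases elsewhere on $\theta>0$. So (N) is equivalent to
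\be\label{win}
w_-(p)\le v^2/r\le w_+(p),
\ee
where
\[
w_-(p)=\inf_{0<\theta\le\theta_1}(W_0+pW_D),\qquad
w_+(p)=\max_{\theta_1\le\theta\le1}(W_0+pW_D).
\]
Put $\theta_l=\min(\theta_1,\delta)$ and $\theta_r=\max(\theta_2,\delta)$. Then
\be\label{ext}
\max_{p\ge0}w_-(p)=W_0(\theta_l),\qquad\min_{p\ge0}w_+(p)=W_0(\theta_r).
\ee
To see this, note that $W_D(\theta_l)\le0\le W_D(\theta_r)$, whence $w_-\le W_0(\theta_l)$ and $w_+\ge W_0(\theta_r)$. These bounds are attained at $p=0$ if $\theta_l=\theta_1$ or $\theta_r=\theta_2$, respectively. If $\delta$ lies outside $[\theta_1,\theta_2]$, then $H_0(\delta)>0$ and $\delta<\theta_*$, so $H(\delta)=0$ for some $p>0$. For this $p$ the point $\delta$ is the corresponding end of $J$, and the bound is attained there.

\subsection{Summary of the analysis}
Together with the sufficiency part of lemma~1, we have proved the following.

\begin{theorem}
Let $v>0$ and let $R$ be admissible.
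\begin{itemize}
\item[(a)] A DD or FF pair is stable if and only if one of two alternatives holds. Either (L) holds for all $\kappa$. Or $\hat R(\kappa_*)=0$, (S) holds on all bands below $\kappa_*$, and (L) holds above $\kappa_*$.
\item[(b)] A DF pair is stable if and only if (N) holds on all bands. For $\hat R>0$ this means (\ref{basic}) together with
\[
\sup_\kappa\,r\,w_-(\kappa^2/r)\le v^2\le\inf_\kappa\,r\,w_+(\kappa^2/r).
\]
\item[(c)] In the local medium a DD or FF pair is stable if and only if $v^2\le\inf_{\theta<0}W_0$. This requires type DD and $\alpha<1$.
\item[(d)] In the local medium a DF pair is stable if and only if (\ref{basic}) holds and $W_0(\theta_l)\le v^2\le W_0(\theta_r)$.
\end{itemize}
\end{theorem}

Part (c) is a form of the known critical counterflow velocity \cite{Law,Abad}. The instability in (a) arises from a collision of modes with energies of opposite sign, a familiar mechanism \cite{MS}. The theorem shows that the collision can be harmless only at a zero of $\hat R$ located exactly at $\kappa_*$.

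For the exponential response the minimum over $\kappa$ in (a) is elementary. With $X=D_1\theta^2+D_2$ and $Y=g_1\theta^2-2\beta\theta+g_2$, a DD pair is stable exactly when
\[
\fl v^2\le\inf_{\theta>0}(1+\theta^{-2})\Phi,\qquad
\Phi=\left\{\begin{array}{ll}Y,&\sigma^2Y\le X,\\
(2\sigma\sqrt{XY}-X)/\sigma^2,&\sigma^2Y>X.\end{array}\right.
\]
Strong exponential nonlocality therefore destabilizes every DD pair with $v>0$.

\section{Nonlocality management}
We now ask which pairs are unstable in the local medium and stable for some admissible response.

\subsection{Necessary conditions}
For $\eps=1$, condition (L) must fail at $\kappa=0$, by theorem 1(c). So $\hat R(\kappa_*)=0$ and the first band is of type (S). This gives (\ref{trap}), and (S) at $\kappa=0$ gives
\be\label{same}
W_0(\theta_2)\le v^2\le\min\{W_0(\theta_1),W_0(\theta_3)\}.
\ee
The upper bound is absent for a DD pair.

For a DF pair we have (\ref{basic}), and (N) at $\kappa=0$ gives $W_0(\theta_1)\le v^2\le W_0(\theta_2)$. Since $r\le1$ and every $p\geq0$ occurs on the first band, (\ref{win}) and (\ref{ext}) give $v^2\le W_0(\theta_r)$. By theorem 1(d), local instability then means $v^2<W_0(\theta_l)$. This forces $\delta<\theta_1$ and $v^2<W_0(\delta)$.

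There is one more restriction, namely $h/g\le\delta$. Write
\[
W_0=(\theta^{-1}-\theta)\,(g\theta-2\beta+h/\theta).
\]
On $(0,1)$ we have $W_0'<0$ as long as the second factor is positive and decreasing. For $\alpha\le1$ this gives $h/g\le\theta_1^2\le\delta$ at once.

For $\alpha>1$ the second factor has zeros $z_1<z_2$, with $z_1z_2=h/g$. Since $W_0(\theta_2)>0$ and $W_0(\delta)>0$, the ordering is
\be\label{order}
\delta<z_1<\theta_1<z_2<\theta_2<1 .
\ee
In particular $W_D(z_i)>0$. Moreover,
\be\label{zz}
W_D(z_1)-W_D(z_2)=D_1(z_2^2-z_1^2)\left[1-\delta^2/(z_1z_2)^2\right].
\ee
Suppose that $z_1z_2\ge\delta$. Then $z_1<\theta_*<z_2$ and $H_0(z_1)>0>H_0(z_2)$. So $z_1$ is the left end of $J$ for some $p_1>0$, and $z_2$ is its right end for some $p_2>0$. At $p_1$ we have $W(z_1)\ge W(z_2)$ by (\ref{zz}). Hence $z_2$ lies beyond $J$ there, that is, $H(z_2)>0$, and so $p_1>p_2$.

On the first band, $p$ therefore takes the value $p_2$ at some $\kappa_2$ and the value $p_1$ at some $\kappa_1>\kappa_2$. Condition (N) at these two points reads
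\[
\kappa_1^2W_D(z_1)\le v^2\le\kappa_2^2W_D(z_2),
\]
which contradicts (\ref{zz}). Thus $h/g<\delta$ for $\alpha>1$.

\subsection{Construction of stabilizing responses}
Assume that all the inequalities just found are strict. Each $\hat R$ below is even, Lipschitz and compactly supported, with $0\le\hat R\le1$. It is therefore the transform of an integrable function. We write $[y]=\min\{1,\max\{0,y\}\}$, and we need to check only wave numbers with $r>0$.

\emph{DD pairs.} Take the Fej\'er response with
\be\label{fej}
\sigma^2>\frac{W_D(\theta_2)}{v^2-W_0(\theta_2)} .
\ee
For $\kappa<1/\sigma$ we have $W(\theta_2)<v^2$, while $W\to+\infty$ at $0$ and at $\infty$. So (S$^\circ$) holds.

\emph{FF pairs.} Let $I=[t_-,t_+]\subset(\theta_1,\theta_3)$ be the interval with ends $\theta_2$ and $\theta_*$. The function $W_0$ has at most two positive zeros, tends to $-\infty$ at both ends of $(0,\infty)$, and is positive at $\theta_1$ and $\theta_3$. Hence $W_0>0$ on $I$. Choose $\eta>0$ smaller than each of
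\[
v^2-W_0(\theta_2),\qquad W_0(\theta_1)-W_0(t_-),\qquad W_0(\theta_3)-W_0(t_+),
\]
and set
\[
\hat R(\kappa)=\left[\,\max_{\theta\in I}\frac{v^2-\kappa^2W_D(\theta)}{W_0(\theta)+\eta}\,\right].
\]
Then $\hat R(0)=1$, and $\hat R=0$ for $\kappa\ge\kappa_*$. Where $r>0$, the maximizing $\theta\in I$ has $W(\theta)\le v^2-\eta r<v^2$.

It remains to show that $W>v^2$ at $\theta_1$ and $\theta_3$. For $r=1$ this follows from $W\ge W_0$. For $0<r<1$ we have $W\ge v^2-\eta r$ on $I$. Since $W_D$ decreases on $[\theta_1,t_-]$, we get $W(\theta_1)>W(t_-)+\eta r\ge v^2$. The same argument applies to $\theta_3$ and $t_+$. So (S$^\circ$) holds.

\emph{DF pairs with $\alpha\le1$.} Here $W_0\ge0$ on $(0,1)$. Choose $\tau$ slightly above $\theta_1$, so that $\tau<\min(\theta_2,\theta_*)$ and $0<W_0(\tau)<v^2$. Set
\[
\hat R(\kappa)=\left[\frac{v^2-\kappa^2W_D(\tau)}{W_0(\tau)}\right].
\]
While the fraction exceeds $1$, we have $W(\tau)<v^2<W(\theta_2)$. Afterwards $W(\tau)=v^2$ and $W'(\tau)>0$. In both cases (N$^\circ$) holds.

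\emph{DF pairs with $\alpha>1$.} By (\ref{order}) and (\ref{zz}) we can choose $k_1,k_2>0$ with
\[
v^2/W_D(z_2)<k_1^2<k_2^2<v^2/W_D(z_1).
\]
Set $\hat R=[(k_2-|\kappa|)/(k_2-k_1)]$. For $\kappa\le k_2$ we have $W(z_1)=\kappa^2W_D(z_1)<v^2$. Also $W(\theta_2)>v^2$ for $\kappa\le k_1$, and $W(z_2)>v^2$ for $\kappa\ge k_1$. So (N$^\circ$) holds.

\subsection{Summary of the analysis}
We have proved our main result.

\begin{theorem}
Let $v>0$. If a pair is unstable in the local medium and stable for some admissible response, then it lies in one of the following regions.
\begin{itemize}
\item[(e)] The pair is DD and $v^2\ge W_0(\theta_2)$.
\item[(f)] The pair is FF, $H_0$ has three positive zeros, and
\[
\theta_1\le\theta_*\le\theta_3,\qquad W_0(\theta_2)\le v^2\le\min\{W_0(\theta_1),W_0(\theta_3)\}.
\]
\item[(g)] The pair is DF, $H_0$ has two zeros in $(0,1)$, and
\[
\fl \max\{\theta_1^2,h/g\}\le\delta<\theta_1,\qquad W_0(\theta_1)\le v^2\le\min\{W_0(\theta_2),W_0(\delta)\}.
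\]
\end{itemize}
In regions (e) and (f), every stabilizing response has $\hat R(\kappa_*)=0$.

Conversely, suppose that (e), (f) or (g) holds with strict inequalities. Then the pair is unstable in the local medium and stable for an admissible response with $0\le\hat R\le1$. The roots of (\ref{P}) are simple wherever $\hat R\ne0$. In region (e) the response can be taken nonnegative.
\end{theorem}

The local instability in the converse follows from theorem 1(c) and (d).

Condition (S) at $\kappa=0$ for an FF pair requires $\alpha\ge2$. Indeed, it implies that
\[
\fl \theta^2(v^2-W_0)=|g_1|\theta^4-2\beta\theta^3+(v^2+|g_1|+|g_2|)\theta^2-2\beta\theta+|g_2|
\]
has four positive zeros. Their elementary symmetric functions satisfy $e_1e_3\ge16e_4$, which reads $\beta^2\ge4g_1g_2$.

\subsection{Examples}
\emph{The examples of \cite{DM}.} The first and third are FF pairs with $\alpha=2/3<2$. The second is a DF pair with $\alpha=h/g=2/3$. Scale it to $h=1$, $g=3/2$, $\beta=\sqrt{2/3}$. Then $H_0>0$ for $\theta<\sqrt{2/3}$, because $W_0'<0$ there. On $[\sqrt{2/3},1]$ we have $H_0\ge5/3-2\beta>0$. So (N) fails at $\kappa=0$. In all three examples $P$ has nonreal roots at $\kappa=0$, and long waves grow for every response.

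\emph{Rectangular response.} Consider a DD pair whose mismatch is so large that $W_0\le\kappa_*^2W_D$ for all $\theta>0$. Take the rectangular response with $\sigma=\pi/\kappa_*$, and put $\zeta=\kappa/\kappa_*$. Then $|r|\le|1-\zeta^2|$. For $\zeta<1$ we have $r>0$ and $W(\theta_*)\le\zeta^2v^2+(1-\zeta^2)v^2=v^2$, so (S) holds. For $\zeta>1$,
\[
W(\theta)\ge\kappa^2W_D(\theta)-|r|W_0(|\theta|)\ge\kappa_*^2W_D(\theta)\ge v^2,
\]
so (L) holds. The pair is stable. For $g_1=g_2$ and $D_1=D_2$ the hypothesis reads $v^2\ge4g_1(1+\alpha)$, which is the whole of region (e).

\emph{Two focusing waves.} Take $d_1=d_2=2$, $g_1=g_2=-1$, $\alpha=4$, $v^2=14$, and the Fej\'er response with $\sigma=1/\kappa_*$. For $\kappa<\kappa_*$ we have $\kappa^2=\frac72(1-r)^2$ and
\[
W=(\kappa^2-r)y^2+8ry,\qquad y=\theta+\theta^{-1}.
\]
At $y=2$ this equals $14(1-r)^2+12r<14$. At $y=4$ it equals $56(1-r)^2+16r\ge104/7>14$. So (S$^\circ$) holds. A nonnegative response thus stabilizes two waves, each of which would be unstable alone in the same medium.

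\emph{Exponential response.} Take $d_1=2$, $d_2=1/5$, $g=1$, $h=1/100$, $\alpha=2/3$, $v^2=9/16$ and $\sigma=1$. Then $\delta=1/10$, and the values we need are
\[
\begin{array}{c|ccc}
\theta&1/10&3/20&1/3\\ \hline
W_0&33/50&391/720&46/75\\
W_D&0&391/720&182/225
\end{array}
\]
For all $\kappa$ we have $W(1/3)\ge46/75>v^2$. For $\kappa^2\le1/5$ we have $W(3/20)\le\frac{391}{720}\cdot\frac{31}{30}<v^2$. For $\kappa^2\ge1/5$ we have $W(1/10)\le11/20<v^2$. So (N$^\circ$) holds at every wave number.

On the other hand, the table shows $\theta_2>\delta$, and $H_0(\delta)>0$, so $\delta<\theta_1$. Since $W_0(\delta)>v^2$, the pair is unstable in the local medium by theorem 1(d).

\section{Bulk media and more than two waves}
Let $x$ have two or more components, with the Laplacian in (\ref{nls}) and vector velocities $V_1\ne V_2$. A perturbation with wave vector $\kappa e$, $|e|=1$, obeys (\ref{P}) with $r=\hat R(\kappa e)$ and $v=|(V_2-V_1)\cdot e|$. Thus $v$ takes all values from $0$ to $|V_2-V_1|$. Our necessary conditions used only that $\hat R$ is continuous, $\hat R(0)=1$ and $|\hat R|\le1$, so they apply in each direction.

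Suppose that the pair is stable. In directions with $v=0$ it is stable in the local medium by section~4. For $\eps=1$ it is therefore DD, and (S) fails at $\kappa=0$ for small $v$. By lemma~2, (L) holds at $\kappa=0$ in all directions with $v>0$, and theorem 1(c) applies.

For $\eps=-1$ we have $v^2\le W_0(\theta_r)$ as before. For fixed $p$, the values of $r$ with $\kappa^2/r=p$ are bounded away from zero uniformly in $e$, because $\hat R$ is continuous at the origin. Letting $v\to0$ in (\ref{win}) gives $w_-(p)\le0$. So $W_0(\theta_l)\le0$, and theorem 1(d) applies. We conclude that \emph{in a bulk medium no admissible response stabilizes a locally unstable pair}.

Finally, return to one dimension and take $n$ waves, with $\sum_{k\ne j}|u_k|^2$ in place of $|u_{3-j}|^2$. Let all $g_j$ have the same sign $s$, and let $\hat R$ be positive and continuously differentiable. The dispersion relation for $c=\Omega/\kappa$ is $\det B=0$, where
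\[
\fl B=\mathrm{diag}(x_j)-s\alpha r\,ww^{T},\qquad x_j=(c-V_j)^2-D_j\kappa^2-(1-\alpha)g_jr,\qquad w_j=\sqrt{|g_j|}.
\]
Let $\lambda(c,\kappa)$ be the largest eigenvalue of $B$, and put $M(\kappa)=\min_c\lambda$. The function $M$ is continuous and is negative for large $\kappa$. If $M(\kappa)<0$, each eigenvalue vanishes on both sides of the minimum point, so all $2n$ roots are real. By a limit, the same holds if $M(\kappa)=0$.

Suppose instead that $M>0$ somewhere, and let $\kappa_1=\sup\{\kappa:M(\kappa)>0\}$. Then $\lambda(\cdot,\kappa_1)$ has the minimum value $0$ at some $c_1$. Assume that this eigenvalue is simple. Since $\lambda-c^2$ is convex in $c$, the determinant has a zero of order exactly two at $c_1$. For nearby $\kappa$ with $M(\kappa)>0$, two zeros remain near $c_1$ by Rouch\'e's theorem. Neither is real, because $\lambda>0$ and the other eigenvalues stay negative. So the waves are unstable.

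For $s=-1$ the eigenvalue is always simple, by the Perron--Frobenius theorem. For $s=1$, a kernel of dimension two or more requires three of the $x_j$ to vanish. The three corresponding velocities then lie in a countable union of Lipschitz images of subsets of the $(c,\kappa)$ plane, which has measure zero in three dimensions.

For focusing waves $M(0)>0$, so they are unstable for all velocities. Defocusing waves, for almost all velocities, are stable if and only if $M\le0$ everywhere. In that case $M(0)\le0$, and they are also stable in the local medium, where $B$ decreases with $\kappa$. So, outside a null set of velocities, such a response cannot stabilize any number of waves of the same type.

\section{Conclusion}
We have obtained a necessary and sufficient criterion for modulational stability of two coupled waves with arbitrary mismatch in any admissible medium. Nonlocality can remove an instability only in one dimension, only with nonzero mismatch, and only in the regions (e)--(g). It can do so throughout their interiors.

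All statements concern linear stability. We have not decided the cases of equality in theorem~2. In regions (f) and (g), the responses constructed in general have a nonnegative transform but may change sign in $x$. If $R\ge0$ is required, the conditions remain necessary and the examples show that both regions contain stabilizable pairs, but the exact subset remains to be found.

\end{document}
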